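\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\newcommand{\elem}{\epsilon}
\newcommand{\zero}{\hat 0}

\begin{document}

\sloppy
\title{The Growth Rate Theorem for polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Growth Rate Theorem from matroids to polymatroids. In a minor-closed class of $k$-polymatroids, the maximum number of pairwise non-parallel elements in rank $n$ is either $O(n^{2k})$, or $\Theta(q^{jn/b})$ for a prime power $q$ and positive integers $j,b$ with $jb\le k$, or eventually infinite. In the exponential case the class contains multiples of Grassmannians over $\GF(q)$ that attain this order of growth. The exponent $2k$ is best possible, and all of the exponential rates occur.
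\end{abstract}

\maketitle

\section{Introduction}

Geelen, Kabell, Kung and Whittle~\cite{gk,gkw,gw} proved the following theorem, which was conjectured by Kung~\cite{kung} and is known as the Growth Rate Theorem.

\begin{theorem}\label{grt}
Let $\cM$ be a minor-closed class of matroids, and let $h(n)$ be the supremum of the sizes of its simple members of rank at most $n$. Then either
\begin{enumerate}[(1)]
\item $h(n)=O(n)$,
\item $h(n)=O(n^2)$ and $\cM$ contains all graphic matroids,
\item there is a prime power $q$ such that $h(n)=\Theta(q^n)$ and $\cM$ contains all $\GF(q)$-representable matroids, or
\item $h(2)$ is infinite.
\end{enumerate}
\end{theorem}

Thus density alone produces a finite field. Geelen and Nelson found the eventual value of $h$ for the matroids with no $U_{2,l+2}$-minor~\cite{gn}, and later its eventual form whenever (3) holds~\cite{gn2}. The exponential part of the theorem was extended to covering numbers of matroids in~\cite{gn3,nelson}.

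A matroid is an abstract configuration of points. We show that the same phenomenon governs abstract configurations of lines, planes, or subspaces of any bounded dimension.

A {\em polymatroid} $P$ is a finite set $E$ with an integer-valued, increasing, submodular function $r$ on its subsets such that $r(\emptyset)=0$. It is a {\em $k$-polymatroid} if each element has rank at most $k$. Closure, flats, loops, deletion and contraction are defined from $r$ just as for matroids. Two elements are {\em parallel} if they have the same closure, and $\elem(P)$ is the number of parallel classes of non-loops. The {\em growth rate function} of a nonempty class $\cP$ is
\[
h(n)=\sup\{\elem(P):P\in\cP,\ r(P)\le n\}.
\]
We write $bP$ for the polymatroid with rank function $b\cdot r$. A polymatroid is {\em representable} over a field if its elements can be assigned subspaces of a vector space over that field so that the rank of each set is the dimension of the sum of its subspaces.

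Our main result is the following; the case $k=1$ is Theorem~\ref{grt}.

\begin{theorem}\label{main}
Let $\cP$ be a minor-closed class of $k$-polymatroids with growth rate function $h$. Then either
\begin{enumerate}[(1)]
\item $h(n)=O(n^{2k-1})$,
\item $h(n)=O(n^{2k})$ and $\cP$ contains all graphic matroids,
\item there are a prime power $q$ and positive integers $j,b$ with $jb\le k$ such that $h(n)=\Theta(q^{jn/b})$ and $\cP$ contains $bQ$ for every $\GF(q)$-representable $j$-polymatroid $Q$, or
\item $h(2k)$ is infinite.
\end{enumerate}
\end{theorem}

The role of $\PG(n-1,q)$ is played by the multiples of the {\em Grassmannian} $G(j,n,q)$, whose elements are the nonzero subspaces of $\GF(q)^n$ of dimension at most $j$. Every triple $(q,j,b)$ allowed in (3) occurs, so the base of the exponential can be irrational. The exponent $2k$ is also attained. These examples are given in Section~\ref{extremal}, together with an application to subspace arrangements in characteristic zero.

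Polymatroid minors can behave much worse than matroid minors. For instance, Oxley, Semple and Whittle~\cite{osw} showed that the $2$-polymatroids representable over any given field have infinitely many excluded minors. Also, although each polymatroid is a family of flats in some matroid, only whole elements may be contracted, so our hypothesis says little about the minors of that matroid. Our proof does not pass through the results of~\cite{gk,gkw}, and for $k=1$ it gives new proofs of them. We use~\cite{gw} only to separate outcomes (1) and (2).

Theorem~\ref{main} reduces to two results. The first deals with exponential growth.

\begin{theorem}\label{exp}
Let $\cP$ be a minor-closed class of $k$-polymatroids for which $h(2k)$ is finite. Then either $h$ is bounded by a polynomial, or outcome (3) of Theorem~\ref{main} holds.
\end{theorem}

To prove it we encode elements as words over a bounded alphabet, and use the Sauer--Shelah lemma to find sets of elements with a product structure. In a product of the highest possible density, many counting inequalities must hold with equality. These equalities imply the modular law, which supplies the field.

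The second result bounds the degree of the polynomial. Let $h_t$ be the growth rate function of the class of $t$-polymatroids in $\cP$, so that $h_0=0$ and $h_k=h$.

\begin{theorem}\label{poly}
Let $\cP$ be a minor-closed class of $k$-polymatroids for which $h$ is bounded by a polynomial. If $1\le t\le k$ and $h_{t-1}(n)=O(n^{\beta})$, where $\beta\ge0$, then $h_t(n)=O(n^{\beta+2})$.
\end{theorem}

We do not know whether the exponent in outcome (1) is sharp when $k\ge2$. A stronger bound should hold if multiples of graphic matroids are also excluded.

\begin{conjecture}
Let $\cP$ be a minor-closed class of $k$-polymatroids for which $h(2k)$ is finite. Then either $h(n)=O(n^k)$, or there is a positive integer $b$ such that $bM\in\cP$ for every graphic matroid $M$.
\end{conjecture}

\section{Preliminaries}

Matroid terminology is as in Oxley~\cite{oxley}. We write $[n]=\{1,\dotsc,n\}$, $X+e=X\cup\{e\}$, and $r(X\mid C)=r(X\cup C)-r(C)$, and we often identify an element with a one-element set. For an indexed family of sets $D_i$, let $D_I=\bigcup_{i\in I}D_i$. The sets are {\em mutually skew} if the rank of their union is the sum of their ranks; for two sets we just say {\em skew}. We write $x\equiv_C y$ when $\cl(C+x)=\cl(C+y)$.

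Until the proof of Theorem~\ref{main}, we fix a minor-closed class $\cP$ of $k$-polymatroids with $h(2k)$ finite, and we set $L=h(2k)+1$. The letter $P$ denotes a member of $\cP$. Constants and polynomials may depend on $\cP$, and all polynomials used as bounds have non-negative coefficients.

It is convenient to keep the elements of $C$ as loops of $P/C$, so we close $\cP$ under adding loops. This changes neither the growth rate functions nor the loopless members. It therefore does not affect our theorems, as each representable $j$-polymatroid is a minor of a loopless one over the same field.

The first lemma is the counting argument of Kung~\cite{kung}.

\begin{lemma}\label{fibre}
Each $\equiv_{C\cup X}$-class of $P$ is a union of at most $L^{r(X\mid C)}$ classes of $\equiv_C$.
\end{lemma}

\begin{proof}
The $\equiv_{C+e}$-class of an element $x$ lies in $\cl(C+e+x)$, which has rank at most $2k$ in $P/C$. So it contains at most $L$ classes of $\equiv_C$. Apply this successively to at most $r(X\mid C)$ elements of $X$ that span $X$ in $P/C$.
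\end{proof}

\begin{lemma}\label{skew}
Suppose that $A$ and $B$ are skew in $P/C$. Let $A'\subseteq\cl(A\cup C)$ and $B'\subseteq\cl(B\cup C)$. Then
\begin{enumerate}[(i)]
\item $r(A'\mid B\cup C)=r(A'\mid C)$,
\item $\cl(A\cup C)\cap\cl(B\cup C)=\cl(C)$, and
\item $A$ and $B$ are skew in $P/(C\cup A'\cup B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $C=\emptyset$. By submodularity,
\[
r(B)\ge r(B\mid A')\ge r(B\mid A\cup A')=r(B\mid A)=r(B).
\]
This gives (i), and (ii) follows by taking $A'$ to be a single element. It also shows that $A$ and $B$ are skew in $P/A'$. Repeating the argument with $A$ and $B$ exchanged gives (iii).
\end{proof}

\begin{lemma}\label{avoid}
If $D_1,\dotsc,D_n$ are mutually skew and $X\subseteq E$, then there is a set $I\subseteq[n]$ with $|I|\le r(X)$ such that $X$ is skew to $D_{[n]-I}$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $i$ for which $r(X\mid D_{[i]})<r(X\mid D_{[i-1]})$. Then $|I|\le r(X)$. For $i\notin I$ we have $r(D_i\mid X\cup D_{[i-1]})=r(D_i\mid D_{[i-1]})=r(D_i)$. Hence $r(D_{[n]-I}\mid X)\ge\sum_{i\notin I}r(D_i)$, as required.
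\end{proof}

Next is a known form of the Sauer--Shelah lemma for larger alphabets; see~\cite{cp,dss}. We include the short proof.

\begin{lemma}\label{sauer}
Let $a,m\ge1$ and $d\ge0$ be integers. If $W\subseteq[m]^n$ and $|W|>(1+2^mn)^da^n$, then the projection of $W$ onto some $d$ coordinates contains a product of $d$ sets of size $a+1$.
\end{lemma}

\begin{proof}
Let $\phi(n,d)$ be the largest size of a set $W$ with no such projection, so $\phi(n,0)=0$ and $\phi(0,d)\le1$. Let $n,d\ge1$, and let $W'$ be the projection of such a set $W$ onto $[n-1]$. For each $(a+1)$-subset $A$ of $[m]$, let $W_A$ be the set of $w\in W'$ with $\{w\}\times A\subseteq W$. A word with $p$ extensions in $W$ lies in $\binom p{a+1}\ge p-a$ of the sets $W_A$. Therefore
\[
\phi(n,d)\le a\,\phi(n-1,d)+2^m\phi(n-1,d-1),
\]
and the bound follows by induction.
\end{proof}

To recognize projective geometries we use the following classical facts; see~\cite[Chapter IV]{birkhoff} and~\cite[Sections 6.1 and 6.9]{oxley}. The {\em factors} of a finite lattice are the nontrivial directly indecomposable lattices of which it is the direct product.

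\begin{lemma}\label{lattice}
A finite modular lattice is complemented if and only if its greatest element is a join of atoms, and if and only if its least element is a meet of coatoms. In that case its factors are complemented, and each factor of height $m\ge4$ is the lattice of subspaces of $\GF(q)^m$ for some prime power $q$.
\end{lemma}

The last lemma of this section is used for Theorem~\ref{poly}. Consider a loopless graph, possibly with parallel edges, in which each edge has a label. Fix positive integers $B$ and $J$. For a label $e$, let $T_0(e)$ be the set of ends of edges labelled $e$, and let $T_{i+1}(e)$ be the set of vertices that send more than $B$ edges to $T_i(e)$. An edge {\em loses} $e$ if, for some $0\le i<J$, one of its ends is in $T_i(e)$ and the other is not in $T_{i+1}(e)$. In a subgraph, these notions refer only to the edges of that subgraph.

\begin{lemma}\label{graph}
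Let $\delta,\theta>0$. A graph with $N$ vertices, at most $N$ labels, and more than $N\delta+N^2JB/\theta$ edges has a nonempty subgraph of minimum degree at least $\delta$ in which each edge loses at most $\theta$ labels.
\end{lemma}

\begin{proof}
Repeatedly delete either a vertex of degree less than $\delta$, or an edge that loses more than $\theta$ labels in the current graph. The vertex deletions remove at most $N\delta$ edges in all.

When an edge is deleted by the second rule, charge it, for each label $e$ that it loses, to a triple $(w,e,i)$ such that $w$ is an end outside $T_{i+1}(e)$ and the other end is in $T_i(e)$. When a triple is first charged, $w$ sends at most $B$ edges to $T_i(e)$. The sets $T_i(e)$ can only shrink during the process, so every edge charged to the triple is one of these. There are at most $N^2J$ triples, so the second rule removes at most $N^2JB/\theta$ edges. Hence some edge survives.
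\end{proof}

\section{Cubes}

Let $D_1,\dotsc,D_n$ be mutually skew sets in $P$, with union $D$. A {\em code} with {\em directions} $D_1,\dotsc,D_n$ is a set of pairwise non-parallel elements, each skew to $D$, that lie in a single $\equiv_D$-class. The members of a code all have the same rank. The {\em letter} of a member in position $i$ is its $\equiv_{D_{[n]-\{i\}}}$-class, and its $n$ letters form its {\em word}.

\begin{lemma}\label{words}
Members $x,y$ of a code satisfy $x\equiv_{D_J}y$ if and only if their words agree outside $J$. In particular, distinct members have distinct words.
\end{lemma}

\begin{proof}
The forward implication is clear. For the converse, it suffices to show that the sets $J$ with $x\equiv_{D_J}y$ are closed under intersection. If $I$ and $J$ are two such sets, then, by Lemma~\ref{skew}(ii),
\[
y\in\cl(D_I+x)\cap\cl(D_J+x)=\cl(D_{I\cap J}+x).
\]
The same holds with $x$ and $y$ exchanged.
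\end{proof}

An {\em $(a,s,n)$-cube} is a code with $n$ directions of rank $s$, with $a^n$ members, and with at most $a$ letters in each position. Thus every possible word occurs exactly once. Fixing the letters outside a set $J$ of positions gives a cube with directions $(D_i:i\in J)$, which we call a {\em subcube on $J$}.

\begin{lemma}\label{findcube}
For all positive integers $a,s,d$ there is a polynomial $p$ with the following property. Let $D_1,\dotsc,D_n$ be mutually skew sets of rank $s$ in $P$, and let $X$ be a set of more than $p(n)a^n$ pairwise non-parallel elements in one $\equiv_{D_{[n]}}$-class. Then there are disjoint sets $J,J'\subseteq[n]$ such that $X$ contains an $(a+1,s,d)$-cube of $P/D_{J'}$ with directions $(D_i:i\in J)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{avoid}, each $x\in X$ is skew to $D_{[n]-I}$ for some $I$ with $|I|\le k$. By Lemma~\ref{fibre}, $X$ meets at most $L^{ks}$ classes of $\equiv_{D_{[n]-I}}$. So $X$ is a union of at most $(n+1)^kL^{ks}$ codes, each having some of the $D_i$ as its directions. By Lemma~\ref{fibre} again, these codes have at most $L^s$ letters in each position.

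For a suitable $p$, Lemma~\ref{sauer} applies to the words of the largest code, and gives a product of $(a+1)$-sets on a set $J$ of $d$ positions. Let $J'$ consist of the other positions of that code, and choose one member for each word of the product. By Lemma~\ref{words}, these members form the required cube in $P/D_{J'}$.
\end{proof}

For $s\in[k]$, let $f(s,n)$ be the largest number of pairwise non-parallel elements in one $\equiv_D$-class, where $D$ ranges over sets of $n$ mutually skew rank-$s$ elements in $s$-polymatroids in $\cP$. We set $f(s,n)=0$ if there is no such $D$. By Lemma~\ref{fibre}, $f(s,n)$ is finite.

\begin{lemma}\label{layers}
For each $P\in\cP$ there are non-negative integers $n_1,\dotsc,n_k$ such that $\sum_s sn_s=r(P)$ and $\elem(P)\le\prod_s f(s,n_s)$.
\end{lemma}

\begin{proof}
Let $P_k=P$. Given the $s$-polymatroid $P_s$, choose a maximal set of mutually skew rank-$s$ elements, say of size $n_s$, and contract it to obtain $P_{s-1}$. By maximality, $P_{s-1}$ is an $(s-1)$-polymatroid. Each parallel class of $P_{s-1}$ contains at most $f(s,n_s)$ parallel classes of $P_s$, and all elements of $P_0$ are parallel.
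\end{proof}

Let $a_s$ be the largest $a\ge2$ such that, for every $d$, some member of $\cP$ has an $(a,s,d)$-cube; let $a_s=1$ if there is no such $a$. Note that $a_s\le L^s$. Define
\[
c=\max_{s\in[k]}a_s^{1/s}.
\]
By Lemmas~\ref{findcube} and~\ref{layers}, there is a polynomial $p_0$ such that
\begin{equation}\label{rough}
h(n)+1\le p_0(n)c^n\qquad\text{for all }n\ge0.
\end{equation}
For the rest of this section we assume that $c>1$.

A cube whose directions have union $D$ has {\em differences of rank at most $t$} if, for all members $x$ and $y$, there is an element $z(x,y)\in\cl(D)$ of rank at most $t$ such that
\begin{equation}\label{diff}
x\equiv_Fy\iff z(x,y)\in F\qquad\text{for each flat }F\subseteq\cl(D).
\end{equation}
We first create differences by contraction.

\begin{lemma}\label{differences}
For all integers $a\ge2$, $s,m\ge1$ and $t\ge0$ there is an integer $d$ with the following property. Suppose that $P$ has an $(a,s,d)$-cube with directions $D_1,\dotsc,D_d$ whose members have rank at most $t$. Then there are an $m$-set $M\subseteq[d]$ and a set $C$ skew to $D_M$ such that $P/C$ has an $(a,s,m)$-cube with directions $(D_i:i\in M)$ and with differences of rank at most $t$.
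\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ the statement is vacuous with $d=m$, since all loops are parallel. Let $t\ge1$, let $d'$ be the value for $t-1$, and let $d=m+a^m(d'+t)$. Partition $[d]$ into an $m$-set $M$ and a block $U_v$ of size $d'+t$ for each word $v$ on $M$. For each block $U$, take a subcube on $U$ and choose members $u,u'$ of it that maximize $\rho=r(u\mid u')$.

Suppose first that $\rho<t$ for some block $U$. The directions remain mutually skew, and of rank $s$, in $P/u'$. By Lemma~\ref{avoid} there is a $d'$-set $U'\subseteq U$ such that $u$ is skew to $D_{U'}$ in $P/u'$. Let $X$ be the subcube on $U'$ containing $u$. For $x\in X$ we have
\[
\rho\ge r(x\mid u')\ge r(x\mid D_{U'}+u')=r(u\mid D_{U'}+u')=\rho.
\]
So, in $P/u'$, the element $x$ has rank $\rho$ and is skew to $D_{U'}$. It follows that $D_{U'}$ is skew to $\{x,u'\}$ in $P$, and Lemma~\ref{skew} gives $\cl(\{x,u'\})\cap\cl(D_{U'}+x)=\cl(x)$. Hence no other member of $X$ is parallel to $x$ in $P/u'$. Thus $X$ is a cube of $P/u'$ whose members have rank less than $t$, and the result follows by induction.

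We may now assume that $\rho=t$ for every block, so all members have rank $t$. Let $\alpha_v$ and $\beta_v$ be the words on $U_v$ of the members $u'$ and $u$ chosen for that block. By Lemma~\ref{skew}(i), $r(u\mid D_{[d]-U_v}+u')=t$. By Lemma~\ref{words}, this remains true when $u'$ and $u$ are replaced by any members that read $\alpha_v$ and $\beta_v$ on $U_v$.

For a word $w$ on $M$, let $x_w$ be the member that reads $w$ on $M$ and reads $\alpha_v$ on $U_v$ for every $v$. Let $x_w^v$ be obtained from $x_w$ by changing $\alpha_v$ to $\beta_v$ in the single block $U_v$. Let $C$ consist of the elements $x_v^v$, one for each $v$.

Fix $w$. The flat $\cl(D_{[d]-U_v}+x_w)$ contains $D_M+x_w$ and $C-\{x_v^v\}$, and $x_v^v$ has rank $t$ after contracting it. Hence $r(C\mid D_M+x_w)=t|C|$, so $C$ is skew to $D_M+x_w$. By Lemma~\ref{skew}(i), the elements $x_v$, as $v$ varies, still form a cube in $P/C$. We show that $z(x_v,x_w)=x_w^v$ defines differences for it. This element lies in $\cl(D_M+x_v^v)$, so it is spanned by $D_M$ in $P/C$.

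We claim that, in $P$, each of $x_v,x_w,x_v^v,x_w^v$ is spanned by the other three. Name them $y_0,y_1,y_2,y_3$, where $y_0$ is arbitrary, $y_1$ differs from $y_0$ only on $M$, and $y_2$ differs from $y_0$ only on $U_v$. By Lemma~\ref{skew}(iii), $D_M$ and $D_{U_v}$ are skew in $P/\{y_0,y_1,y_2\}$. As $y_3\in\cl(D_M+y_2)\cap\cl(D_{U_v}+y_1)$, the claim follows from Lemma~\ref{skew}(ii).

So $\{x_v,x_w\}$ and $\{x_v,x_w^v\}$ have the same closure in $P/C$. Working in $P/C$, let $F\subseteq\cl(D_M)$ be a flat. Since $x_v$ and $x_w$ have rank $t$ and are skew to $D_M$,
\[
x_v\equiv_Fx_w\iff x_w\in\cl(F+x_v)\iff x_w^v\in\cl(F+x_v)\iff x_w^v\in F,
\]
where the last step uses Lemma~\ref{skew}.
\end{proof}

A polymatroid $R$ is {\em full} if its elements have non-negative real weights $\omega(e)$ such that, for all flats $F$ and $G$,
\begin{enumerate}[(F1)]
\item $r(F)+r(G)=r(F\cap G)+r(F\cup G)$, and
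\item the total weight $\omega(F)$ of $F$ is $c^{r(F)}$.
\end{enumerate}
The next lemma is the main step: cubes of the highest possible density yield full minors.

\begin{lemma}\label{full}
For all integers $s,n\ge1$, $t\ge0$ and $a\ge c^s$ there is an integer $d$ with the following property. Suppose that $P$ has an $(a,s,d)$-cube with directions $D_1,\dotsc,D_d$ whose members have rank at most $t$. Then there are an $n$-set $J\subseteq[d]$ and a set $C$ skew to $D_J$ such that the restriction of $P/C$ to $\cl_{P/C}(D_J)$ is full, with weight zero on all elements of rank greater than $t$.
\end{lemma}

\begin{proof}
Choose $N$ such that
\begin{equation}\label{choice}
(\lfloor c^g\rfloor+1)^N>p_0(gN+k)\,c^{gN+k}\qquad\text{for }g=0,1,\dotsc,sn,
\end{equation}
and let $m=2(sn+1)Nn$. After applying Lemma~\ref{differences}, we may assume that $P$ itself has an $(a,s,m)$-cube with differences of rank at most $t$. Partition its positions into blocks of size $n$.

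Let $J$ be a block and $F\subseteq\cl(D_J)$ a flat. For words $v,w$ on $J$, write $v\sim_Fw$ if $x\equiv_{F\cup D_{[m]-J}}y$, where $x$ and $y$ are members that read $v$ and $w$ on $J$. By Lemma~\ref{words} this does not depend on the choice of $x$ and $y$. If $x$ and $y$ agree outside $J$, then it is equivalent to $x\equiv_Fy$, by Lemma~\ref{skew}.

We claim that there is a block $J$ such that, for every flat $F\subseteq\cl(D_J)$,
\begin{enumerate}[(a)]
\item each $\sim_F$-class has at most $c^{r(F)}$ words, and
\item there are at most $c^{sn-r(F)}$ classes of $\sim_F$.
\end{enumerate}
Otherwise there are distinct blocks $J_1,\dotsc,J_N$ with flats $F_1,\dotsc,F_N$, all of the same rank, that violate the same condition. If it is (a), let $g=r(F_1)$ and choose $\lfloor c^g\rfloor+1$ words on each $J_i$ from one $\sim_{F_i}$-class. If it is (b), let $g=sn-r(F_1)$ and choose $\lfloor c^g\rfloor+1$ words on each $J_i$ from distinct classes. Let $Y$ be the set of members that read a chosen word on each $J_i$ and a fixed word elsewhere.

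In the first case, changing one block at a time shows that $Y$ lies in one $\equiv_{F_{[N]}}$-class, so $r(Y)\le gN+k$. In the second case, the members of $Y$ are pairwise non-parallel in $P/F_{[N]}$, because $F_{[N]}\subseteq\cl(F_i\cup D_{[m]-J_i})$ for each $i$. Moreover
\[
r(Y\mid F_{[N]})\le k+\sum_i r(D_{J_i}\mid F_i)=gN+k.
\]
In both cases \eqref{choice} contradicts \eqref{rough}. This proves the claim.

There are $a^n\ge c^{sn}$ words on $J$, so (a) and (b) hold with equality. Let $X$ be a subcube on $J$. For each flat $F\subseteq\cl(D_J)$, the relation $\equiv_F$ partitions $X$ into classes of size exactly $c^{r(F)}$. Fix $x\in X$, and let $\omega(e)$ be the number of $y\in X$ with $z(x,y)=e$. Then (F2) follows from \eqref{diff}.

Finally, let $F,G\subseteq\cl(D_J)$ be flats and let $K=\cl(F\cup G)$. By \eqref{diff}, each $\equiv_{F\cap G}$-class of $X$ is the intersection of an $\equiv_F$-class and an $\equiv_G$-class. Counting the classes inside one $\equiv_K$-class gives
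\[
c^{r(K)-r(F\cap G)}\le c^{r(K)-r(F)}\,c^{r(K)-r(G)}.
\]
As $c>1$, this is the reverse of the submodular inequality, and (F1) follows.
\end{proof}

Let $R$ be full. By (F1), its lattice of flats is modular; we write $\zero$ for the least flat. For flats $F\subseteq G$, let
\[
\chi(F,G)=c^{-r(F)}\,\omega(\{e:\cl(F+e)=G\}),
\]
and let $\chi(G)=\chi(\zero,G)$. If $\chi(G)>0$, then $G$ is the closure of a single element. This function is an analogue of Hall's Eulerian function of a group~\cite{hall}. By (F2),
\begin{equation}\label{mobius}
\sum_{K\in[F,G]}\chi(F,K)=c^{r(G)-r(F)}.
\end{equation}
These equations determine $\chi$ recursively. So $\chi(F,G)$ depends only on the interval $[F,G]$ and the function $r-r(F)$ on it. If the interval is a direct product, then $r-r(F)$ is additive over the product by (F1), and hence $\chi$ is multiplicative. Also, for any flats $F$ and $G$, the natural isomorphism from $[F\cap G,G]$ to $[F,\cl(F\cup G)]$ preserves differences of ranks, so
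\begin{equation}\label{transpose}
\chi(F\cap G,G)=\chi(F,\cl(F\cup G)).
\end{equation}
Restricting to a flat preserves both fullness and $\chi$. So does contracting a flat $F$, if the weights are divided by $c^{r(F)}$.

Call a triple $(q,j,b)$ {\em admissible} if $q$ is a prime power, $j$ and $b$ are positive integers, $jb\le k$, and $q^{j/b}=c$. There are only finitely many admissible triples.

\begin{lemma}\label{geometry}
Let $R\in\cP$ be full, and suppose that its greatest flat is a join of atoms. Then its lattice of flats has at most $k$ factors. For each factor $[\zero,Z]$ of height $m\ge k+3$, there is an admissible triple $(q,j,b)$ such that
\begin{enumerate}[(i)]
\item $[\zero,Z]$ is the lattice of subspaces of $\GF(q)^m$, with $r=b\cdot\dim$;
\item $\chi(F)>0$ for every $F\in[\zero,Z]$ of dimension at most $j$; and
\item if $Z$ contains $N$ mutually skew elements whose closures have dimension at least $i$, then $bQ\in\cP$ for every $\GF(q)$-representable $i$-polymatroid $Q$ with at most $N$ elements.
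\end{enumerate}
\end{lemma}

\begin{proof}
Each atom $A$ has $\chi(A)=c^{r(A)}-1>0$. If $F$ is the join of one atom from each factor, then $\chi(F)>0$ by multiplicativity, so $r(F)\le k$. Thus there are at most $k$ factors.

By Lemma~\ref{lattice}, $[\zero,Z]$ is the lattice of subspaces of some $\GF(q)^m$. Any two of its atoms have a common complement in their join, so by (F1) all of its atoms have the same rank $b$. This gives $r=b\cdot\dim$. For $F\in[\zero,Z]$ we have the polynomial identity
\[
\sum_{K\in[\zero,F]}\ \prod_{0\le i<\dim K}(x-q^i)=x^{\dim F},
\]
since at $x=q^n$ it counts the linear maps $\GF(q)^n\to F$ according to their images. Comparing with \eqref{mobius}, we get
\[
\chi(F)=\prod_{0\le i<\dim F}(c^b-q^i).
\]
This vanishes when $\dim F=k+1$, so $c^b=q^j$ for some integer $j$, which is positive as $c>1$. Now (ii) follows, and it implies that $jb\le k$.

For (iii), the given elements correspond to independent subspaces of $\GF(q)^m$. So there is a linear map that sends $|E(Q)|$ of them onto the subspaces in a representation of $Q$. Contracting the flat that corresponds to its kernel gives a polymatroid with a $bQ$-restriction.
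\end{proof}

\begin{lemma}\label{generate}
There is an integer $n_0$ such that, among any $n_0$ mutually skew elements of a full polymatroid $R\in\cP$, some element $y$ has $\chi(\cl(y))>0$.
\end{lemma}

\begin{proof}
For an admissible triple $(q,j,b)$, the polymatroid $bG(j+1,m,q)$ has rank $bm$ and at least $q^{(j+1)(m-j-1)}$ pairwise non-parallel elements. As $c^{bm}=q^{jm}$, it follows from \eqref{rough} that it is not in $\cP$ when $m$ is large. Fix $m$ that is large enough for all admissible triples. Let $N\ge k+3$ be at least the size of each of the resulting Grassmannians, and let $n_0=kN$.

Suppose that $y_1,\dotsc,y_{n_0}$ are mutually skew and that each $Y_i=\cl(y_i)$ has $\chi(Y_i)=0$. Since $\chi(\zero)=1$, we have $Y_i\ne\zero$. Let $F_i$ be the meet of the coatoms of $[\zero,Y_i]$. If $\cl(F_i+e)=Y_i$, then $e$ lies in none of these coatoms, so $\cl(e)=Y_i$. Hence $\chi(F_i,Y_i)=0$. The interval $[F_i,Y_i]$ is complemented, and $\chi$ vanishes on one of its factors. By enlarging $F_i$, we may therefore arrange that $[F_i,Y_i]$ is complemented and indecomposable, with $\chi(F_i,Y_i)=0$.

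Let $F=\cl(F_{[n_0]})$. By Lemma~\ref{skew}, $F\cap Y_i=F_i$ for each $i$. Let $R'$ be obtained by restricting to $\cl(Y_{[n_0]})$ and contracting $F$. Then $R'$ is full, the elements $y_i$ are mutually skew in $R'$, and the interval below $\cl_{R'}(y_i)$ is isomorphic to $[F_i,Y_i]$. So the greatest flat of $R'$ is a join of atoms, and each $\cl_{R'}(y_i)$ belongs to a single factor.

By Lemma~\ref{geometry}, some factor contains $N$ of these flats, and so has height at least $N$. Let $(q,j,b)$ be its triple. By \eqref{transpose}, $\chi$ vanishes on these $N$ flats, so each has dimension at least $j+1$. Now Lemma~\ref{geometry}(iii) gives $bG(j+1,m,q)\in\cP$, a contradiction.
\end{proof}

The next lemma will remove the polynomial factor from \eqref{rough}. For $t\in[k]$, a {\em $t$-heavy pair} is a pair of skew rank-$t$ elements $e,y$ such that the $\equiv_e$-class of $y$ contains more than $c^t$ pairwise non-parallel elements of rank $t$. By Lemma~\ref{skew}(i), a pair remains $t$-heavy when a set skew to it is contracted. Part (ii) below adapts the counting argument of Gasch\"utz~\cite{gaschutz} for lifting generators of a group.

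\begin{lemma}\label{nocube}
Let $t\in[k]$ and $\lambda=c^t$. For sufficiently large $d$, no member of $\cP$ has
\begin{enumerate}[(i)]
\item a $(\lceil\lambda\rceil,t,d)$-cube whose directions are single elements and whose members have rank less than $t$, or
\item a $(\lceil\lambda^2\rceil,2t,d)$-cube whose directions are $t$-heavy pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), Lemma~\ref{full} gives a full member of $\cP$ that has $n_0$ mutually skew rank-$t$ elements, and in which all rank-$t$ elements have weight zero. This contradicts Lemma~\ref{generate}.

In case (ii), the same two lemmas give a full polymatroid with a $t$-heavy pair $e,y$ such that $g=\chi(\cl(y))$ is positive. Let $K=\cl(\{e,y\})$. Each rank-$t$ element $y'$ with $y'\equiv_ey$ is skew to $e$, so \eqref{transpose} gives
\[
\chi(\cl(y'))=\chi(\cl(e),K)=g.
\]
The parallel class of $y'$ thus has weight $g$. It is contained in $\{z:\cl(\{e,z\})=K\}$, which has weight $\lambda g$. So there are at most $\lambda$ such classes, contrary to the definition of a $t$-heavy pair.
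\end{proof}

\section{The main results}

We begin with Theorem~\ref{poly}, restated for our fixed class $\cP$. As in~\cite{gkw,gw}, the proof starts from a minimal dense member, in which every contraction identifies many elements.

\begin{theorem}\label{poly2}
Suppose that $h$ is bounded by a polynomial. If $t\in[k]$ and $h_{t-1}(n)=O(n^\beta)$, where $\beta\ge0$, then $h_t(n)=O(n^{\beta+2})$.
\end{theorem}

\begin{proof}
Fix $m$ with $2^m>h(tm+t)+1$, and let $K$ be a sufficiently large constant. It suffices to show that each $P\in\cP$ has at most $Kr(P)^{\beta+2}$ pairwise non-parallel elements of rank $t$. Let $P$ be a counterexample of minimum rank $n$. We may assume that $P$ consists of $N>Kn^{\beta+2}$ pairwise non-parallel elements of rank $t$.

An element that is not skew to a set $C$ has rank less than $t$ in $P/C$. So, if $|C|\le4^m$, then by Lemma~\ref{fibre} the number of such elements is at most $B=L^{k4^m}(h_{t-1}(n)+1)$. By our choice of $K$,
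\begin{equation}\label{smallB}
B<\frac{N}{128\cdot8^mn^2}.
\end{equation}

Let $e\in E$. By minimality, the elements skew to $e$ fall into at most $K(n-1)^{\beta+2}\le N-N/n$ classes of $\equiv_e$. There are at least $N-B$ such elements, so we can choose at least $(N/n-B)/2\ge N/(4n)$ disjoint pairs $\{x,y\}$ with $x\equiv_ey$. Regard these pairs as edges labelled $e$. Doing this for every $e$ gives a graph on $E$ with at least $N^2/(4n)$ edges, in which the edges at each vertex have distinct labels.

Let $J=2^m$, $\delta=N/(8n)$ and $\theta=\delta/(2\cdot4^m)$. By \eqref{smallB}, Lemma~\ref{graph} applies. We work in the subgraph that it provides, and fix a vertex $x_0$.

We will construct labels $e_1,\dotsc,e_m$ and a walk $W_S$ starting at $x_0$ for each $S\subseteq[m]$ such that
\begin{enumerate}[(a)]
\item if $S\subseteq[i]$, then $W_S$ has length less than $2^i$;
\item $W_S$ uses the label $e_i$ once if $i\in S$, and never if $i\notin S$; and
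\item $x_0$ and the distinct labels used by the walks are mutually skew.
\end{enumerate}
By (a), the walks will have fewer than $4^m$ edges in total. At any stage, call a label {\em fresh} if it is skew to the set consisting of $x_0$ and all labels chosen so far. At most $B$ labels are not fresh.

Let $W_\emptyset$ be the trivial walk, and suppose that $W_S$ has been built for all $S\subseteq[i-1]$. The edges of these walks lose at most $4^m\theta=\delta/2$ labels, and $B<\delta/2$. So some edge at $x_0$ has a fresh label $e_i$ that is lost by none of them.

Consider each $S\subseteq[i-1]$ in turn, and let $l$ be the length of $W_S$. Since $x_0\in T_0(e_i)$ and no edge of $W_S$ loses $e_i$, the walk ends in $T_l(e_i)$. Each vertex of $T_{p+1}(e_i)$ sends more than $B$ edges to $T_p(e_i)$, and one of them has a fresh label. So we can extend $W_S$ by $l$ edges, each with a label that is fresh when chosen, to reach $T_0(e_i)$. Appending an edge labelled $e_i$ gives $W_{S+i}$, of length $2l+1<2^i$. This completes the construction.

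Let $\Lambda$ be the set of labels used. Each vertex $x$ on a walk has rank $t$ and satisfies $x\equiv_\Lambda x_0$, so it is skew to $\Lambda$. These vertices therefore form a code whose directions are the elements of $\Lambda$. By Lemma~\ref{words}, crossing an edge labelled $e$ changes the letter in position $e$ and no other letter. By (b), the last vertex of $W_S$ differs from $x_0$ in position $e_i$ if and only if $i\in S$.

By Lemma~\ref{words} again, the last vertices of the $2^m$ walks are pairwise non-parallel in $P/(\Lambda-\{e_1,\dotsc,e_m\})$. In this minor they are spanned by $\{x_0,e_1,\dotsc,e_m\}$. Hence $h(tm+t)+1\ge2^m$, contrary to the choice of $m$.
\end{proof}

If $c=1$, then $h$ is bounded by a polynomial, by \eqref{rough}. So Theorem~\ref{exp} follows from the next result. Its proof uses mutually skew heavy pairs in a role similar to that of the matchings of lines in~\cite{nelson0}.

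\begin{theorem}\label{exp2}
If $c>1$, then $h(n)=\Theta(c^n)$, and there is an admissible triple $(q,j,b)$ such that $bQ\in\cP$ for every $\GF(q)$-representable $j$-polymatroid $Q$.
\end{theorem}

\begin{proof}
Choose $s\in[k]$ with $a_s=c^s$. For every $n$, Lemma~\ref{full} gives a full member of $\cP$ with $n$ mutually skew flats of rank $s$. Choose an atom in each of them and restrict to the join of these atoms. By Lemma~\ref{geometry}, some factor has height at least $n/k$. For large $n$, let $(q,j,b)$ be its triple. Part (ii) of that lemma gives $\lfloor n/k^2\rfloor$ mutually skew elements whose closures have dimension $j$. By part (iii), $bQ\in\cP$ for every $\GF(q)$-representable $j$-polymatroid $Q$ with at most $\lfloor n/k^2\rfloor$ elements.

Some triple occurs for infinitely many $n$, and this triple has the required property. In particular, for large $n$,
\[
h(n)\ge\elem(G(j,\lfloor n/b\rfloor,q))\ge q^{j(\lfloor n/b\rfloor-j)}=\Omega(c^n).
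\]

For the upper bound, fix $t\in[k]$ and let $\lambda=c^t$. By Lemma~\ref{layers}, it suffices to show that $u_n=f(t,n)/\lambda^n$ is bounded. If it is not, then there are arbitrarily large $n$ with $u_n\ge1$ and $u_n\ge u_{n-1}+n^{-2}$, because $\sum n^{-2}$ converges. Take a sufficiently large such $n$. Let $P\in\cP$ be a $t$-polymatroid with a set $D$ of $n$ mutually skew rank-$t$ elements, and a set $X$ of $f(t,n)$ pairwise non-parallel elements in one $\equiv_D$-class. We make two observations.

First, for each $e\in D$, the set $X$ meets at most $f(t,n-1)$ classes of $\equiv_e$. So at least
\begin{equation}\label{many}
f(t,n)-\lambda f(t,n-1)\ge\lambda^n/n^2
\end{equation}
elements of $X$ lie in $\equiv_e$-classes that contain more than $\lambda$ elements of $X$.

Second, there is a polynomial $p$, independent of $n$ and $P$, such that for every set $C$,
\begin{equation}\label{few}
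|\{x\in X:r(x\mid C)<t\}|\le L^{(t+1)r(C)}\,p(n)\,(\lceil\lambda\rceil-1)^n.
\end{equation}
To see this, use Lemma~\ref{avoid} to find $D'\subseteq D$ skew to $C$ with $|D-D'|\le r(C)$. By Lemma~\ref{fibre}, $X$ meets at most $L^{tr(C)}$ classes of $\equiv_{C\cup D'}$. By Lemmas~\ref{findcube} and~\ref{nocube}(i), applied in $P/C$, each of these contains at most $p(n)(\lceil\lambda\rceil-1)^n$ parallel classes of $P/C$ of rank less than $t$. Each parallel class of $P/C$ contains at most $L^{r(C)}$ elements of $X$, and \eqref{few} follows.

Let $m=\lfloor\sqrt n\rfloor$. We greedily choose $m$ mutually skew $t$-heavy pairs in $D\cup X$. Suppose that fewer than $m$ have been chosen, and let $C$ be their union. By Lemma~\ref{avoid}, some $e\in D$ is skew to $C$. We have $r(C+e)\le2tm$ and $\lceil\lambda\rceil-1<\lambda$. So, as $n$ is large, the bound \eqref{few} for $C+e$ is less than $\lambda^n/n^2$. By \eqref{many}, there is an element $y\in X$ with $r(y\mid C+e)=t$ whose $\equiv_e$-class contains more than $\lambda$ elements of $X$. These all have rank $t$ in $P/e$, and hence in $P$. So $e,y$ is a $t$-heavy pair skew to $C$, as needed.

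Now let $C$ be the union of all $m$ pairs. Since $r(D\cup X)\le t(n+1)$, we have $r(X\mid C)\le t(n+1-2m)$. By \eqref{rough}, $X$ meets at most $p_0(tn+t)\lambda^{n+1-2m}$ classes of $\equiv_C$. As $|X|\ge\lambda^n$, one of them contains at least $\lambda^{2m-1}/p_0(tn+t)$ elements of $X$. For any fixed polynomial $p'$, this exceeds $p'(m)(\lceil\lambda^2\rceil-1)^m$ when $n$ is large. Lemma~\ref{findcube}, applied to the $m$ pairs, now gives a cube that contradicts Lemma~\ref{nocube}(ii).
\end{proof}

It remains to combine the two theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that neither (3) nor (4) holds. By Theorem~\ref{exp}, $h$ is bounded by a polynomial. Starting from $h_0=0$ and applying Theorem~\ref{poly} $k$ times, we get $h(n)=O(n^{2k})$.

If (2) fails, then the matroids in $\cP$ omit some $M(K_m)$ and some $U_{2,l+2}$ as minors. Geelen and Whittle~\cite{gw} proved that the size of a simple matroid with neither of these minors is at most a constant, depending on $l$ and $m$, times its rank. So $h_1(n)=O(n)$, and $k-1$ applications of Theorem~\ref{poly} give (1).
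\end{proof}

\section{Extremal Polymatroids}\label{extremal}

We finish with examples showing that Theorem~\ref{main} is sharp, and with two consequences.

If $jb\le k$, then the polymatroids $bQ$, for $Q$ a $\GF(q)$-representable $j$-polymatroid, form a minor-closed class of $k$-polymatroids with $h(n)=\elem(G(j,\lfloor n/b\rfloor,q))$. So every rate in outcome (3) occurs.

Next consider the polymatroids whose elements are flats of rank at most $k$ in a graphic matroid, the rank of a set of flats being the rank of their union. This class is minor-closed. A graphic matroid of rank $n$ has $O(n^{2k})$ such flats, and the $k$-edge matchings of $K_{n+1}$ show that $h(n)=\Theta(n^{2k})$. So the exponent in outcome (2) cannot be lowered.

For $k\ge2$, polynomial growth need not have integer degree. Take as elements subsets of size at most two of a finite set, with repetition allowed, and let the rank of a family be the size of its union. Require the distinct two-element subsets to form a graph with no $4$-cycle. Contraction just removes vertices, so this class is minor-closed. The classical estimate for graphs with no $4$-cycle gives $h(n)=\Theta(n^{3/2})$.

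The first consequence solves, up to a constant factor, the polymatroid version of the problem of Kung that was settled for matroids in~\cite{gn}. When $k=1$, the number $c$ below is the largest prime power not exceeding $l$.

\begin{corollary}
Let $k\ge1$ and $l\ge2$, and let $\cP$ be the class of $k$-polymatroids in which each minor $N$ of rank at most $2k$ has $\elem(N)\le l+1$. Then $h(n)=\Theta(c^n)$, where $c$ is the maximum of $q^{j/b}$ over all prime powers $q$ and positive integers $j,b$ such that $jb\le k$ and $\elem(G(j,\lfloor2k/b\rfloor,q))\le l+1$.
\end{corollary}

\begin{proof}
For $jb\le k$, the last inequality holds if and only if $\cP$ contains $bQ$ for every $\GF(q)$-representable $j$-polymatroid $Q$. It holds for $(q,j,b)=(2,1,k)$. So $c>1$ and $h(n)=\Omega(c^n)$. Outcome (3) of Theorem~\ref{main} must therefore hold, with a triple that satisfies the inequality.
\end{proof}

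The second consequence extends the quadratic bound of~\cite{gkw} for real-representable matroids to arrangements of subspaces.

\begin{corollary}
Let $\cP$ be a minor-closed class of $k$-polymatroids, each representable over a field of characteristic zero. If $h(2k)$ is finite, then $h(n)=O(n^{2k})$.
\end{corollary}

\begin{proof}
Otherwise outcome (3) of Theorem~\ref{main} holds. Let $p$ be the characteristic of $\GF(q)$. We use a standard configuration that detects $p$. Let $M$ be the matroid of the following vectors in $\GF(q)^{p+1}$: a basis $e_0,\dotsc,e_p$, its sum $e$, and the vectors $f_i=e-e_i$. The $f_i$ sum to zero, so they do not span $M$.

Since $bM\in\cP$, it has a representation by $b$-dimensional subspaces $V_x$ over a field $\mathbb F$ of characteristic zero. Their sum is $V=\bigoplus_iV_{e_i}$, and $V_e$ projects isomorphically onto each summand. So we may identify $V$ with $(\mathbb F^b)^{p+1}$ in such a way that $V_e$ is the diagonal. The space $V_{f_i}$ lies in both $V_e+V_{e_i}$ and $\bigoplus_{l\ne i}V_{e_l}$. It therefore consists of the vectors $(v,\dotsc,v,0,v,\dotsc,v)$ with the zero in position $i$.

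The $(p+1)\times(p+1)$ matrix with zeros on the diagonal and ones elsewhere has determinant $\pm p$, which is nonzero in $\mathbb F$. Hence the spaces $V_{f_i}$ span $V$, a contradiction.
\end{proof}

\end{document}
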